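\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\J}{\mathcal{J}}

\title{A Short Optimality Proof for Speed Scaling\\
on Parallel Processors with Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the minimum-energy scheduling of $n$ jobs with release dates and
deadlines on speed-scalable processors, when jobs may be preempted and may
migrate. Angel, Bampis, Kacem and Letsios proved that their algorithm BAL
solves this problem with $O(n\log P)$ maximum flow computations, where $P$ is
the ratio of the speed range to the accuracy. We give a short, self-contained
proof of their theorem. It rests on one observation: if the jobs slower than
$v$ in an optimal schedule are sped up to $v$, the result is a maximum flow of
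the network that tests the speed $v$. The critical speed, the critical jobs and
the minimum cuts used by BAL can all be read off this flow. The proof needs no
KKT conditions, no sufficient condition for optimality and no submodularity. It
also extends to a binary search of finite accuracy.
\end{abstract}

\section{Introduction}

A processor can save energy by slowing down. In the \emph{speed-scaling} model
of Yao et al.~\cite{YDS95}, running at speed $s$ costs $s^\alpha$ units of
energy per unit of time, for a constant $\alpha>1$. The task is to complete
every job between its release date and its deadline with as little energy as
possible.

\medskip\noindent
{\bf Single processor case.}
The algorithm of \cite{YDS95} finds the jobs that must run fastest, fixes their
speed, removes them and repeats. Bansal et al.~\cite{BKP07} gave a proof of its
optimality through the Karush-Kuhn-Tucker (KKT) conditions.

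\medskip\noindent
{\bf Multiprocessor case.}
Bingham and Greenstreet~\cite{BG08} showed that the problem with migration is
polynomially solvable. Combinatorial algorithms were found independently by
Albers et al.~\cite{AAG11} and by Angel et al.~\cite{ABKL11}. Both use maximum
flows to treat the jobs in order of decreasing speed. Albers et al.\ determine
the structure of an optimal schedule and show that their algorithm recovers it.
Angel et al.\ characterize the optimal schedules by the KKT conditions, prove
several lemmas on critical jobs and cuts, and check that the output of their
algorithm, BAL, fits the characterization.

Two later works solve the problem with other algorithms, whose correctness
comes from a general theory. Bampis et al.~\cite{BLL15}, with the aim of
simplifying the analysis, reduce the problem to convex cost flow. Shioura et
al.~\cite{SSS17} reduce it to convex minimization under submodular constraints
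and obtain faster algorithms.

\medskip\noindent
{\bf Convex minimization and cuts.}
In many separable convex problems, the level sets of the optimal solution are
minimum cuts, or minimizers of a submodular function. This is known from the
work on lexicographically optimal flows and bases \cite{M74,F80,GGT89} and from
Hochbaum's threshold theorem~\cite{H01}; see \cite{B10} for an exposition. Our
proof is an elementary instance of this idea, and it invokes none of these
results.

\medskip\noindent
{\bf Our contribution and organization of the paper.}
We prove the main theorem of \cite{ABKL11}, the optimality of BAL, from two
short lemmas. Beyond elementary calculus, we use only Jensen's inequality and
the max-flow min-cut theorem. Section~2 fixes the notation. In Section~3, a
single exchange shows that an optimal schedule gives its fast jobs as much time
as they can possibly get. In Section~4, we turn this schedule into a maximum
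flow, deduce the theorem and the running time, and compare the argument with
the earlier ones. Section~5, which the main proof does not need, deals with the
accuracy of the binary search.

\section{Preliminaries}

Each job $i$ of a set $\J$ of $n$ jobs has a work $w_i>0$, a release date
$r_i$, a deadline $d_i>r_i$ and a density $den_i=w_i/(d_i-r_i)$. A schedule
must perform the work of $i$ within $[r_i,d_i]$. It may interrupt the job and
move it between processors, but it may not run it on two processors at once.

The release dates and deadlines cut the time horizon into intervals
$I_1,\dots,I_L$, with $L<2n$. Let $A(j)$ be the set of jobs $i$ with
$I_j\subseteq[r_i,d_i]$, and let $m_j$ be the number of processors available in
$I_j$. In the input, $m_j=m\ge1$ for all $j$. Since BAL takes processors away
as it proceeds, we allow any integers $m_j\ge0$ such that every job belongs to
some $A(j)$ with $m_j\ge1$.

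An \emph{allocation} is a matrix $t=(t_{i,j})$, with a row for each job and a
column for each interval, such that
\[
0\le t_{i,j}\le |I_j|,\qquad t_{i,j}=0\ \text{ if } i\notin A(j),\qquad
\sum_{i} t_{i,j}\le m_j|I_j| .
\]
We say that job $i$ \emph{receives} the time $t_{i,j}$ in $I_j$, and the time
$T_i=\sum_j t_{i,j}$ in total. The execution times of any schedule form an
allocation. Conversely, every allocation is realized by McNaughton's
rule~\cite{M59}: fill the processors of $I_j$ one after another with pieces of
lengths $t_{i,j}$, and continue a piece that overflows at the start of $I_j$ on
the next processor. The two parts of such a piece do not overlap in time,
because $t_{i,j}\le|I_j|$.

By Jensen's inequality, a job that runs for a total time $T_i$ consumes at
least $T_i(w_i/T_i)^\alpha$ units of energy, with equality if its speed is
constant. So the problem is to find an allocation that minimizes
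\[
E(t)=\sum_{i\in\J} w_i^{\alpha}\,T_i^{1-\alpha}.
\]
An optimal allocation exists and has all $T_i>0$. Indeed, the allocations form
a compact set, on which $E$ is continuous with values in $[0,\infty]$ and is
finite somewhere. The \emph{speeds} of an optimal allocation are the numbers
$s_i=w_i/T_i$.

We use the max-flow min-cut theorem~\cite{FF62} in the following form. Given a
minimum cut, every maximum flow saturates all edges from its source side to its
sink side, and is zero on all edges in the opposite direction.

\section{Structure of an Optimal Schedule}

A set $S$ of jobs can keep at most
\[
m_j(S)=\min\{m_j,\,|S\cap A(j)|\}
\]
processors busy in $I_j$, so it receives at most $m_j(S)|I_j|$ there. We call
$S$ \emph{tight} in an allocation if it receives exactly this amount in every
interval. In that case, no allocation gives $S$ more total time. To
\emph{remove} $S$ from the instance means to delete its jobs and to replace
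each $m_j$ by $m_j-m_j(S)$.

\begin{lemma}\label{lem:tight}
Let $t$ be an optimal allocation, with speeds $s_i$.
\begin{itemize}
\item[(i)] For every $v$, the set $H=\{i: s_i>v\}$ is tight in $t$.
\item[(ii)] If a set that is tight in $t$ is removed, then the other rows of
$t$ form an optimal allocation of the remaining instance.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $H$ receives less than $m_j(H)|I_j|$ in some $I_j$. Then a job
$i\in H\cap A(j)$ has $t_{i,j}<|I_j|$, and some processor time in $I_j$ is
either idle or given to a job $k\notin H$. Transfer a small amount of that time
to $i$. Since $\partial E/\partial T_i=-(\alpha-1)s_i^\alpha$, the energy
decreases at the rate $(\alpha-1)s_i^\alpha$ in the first case and
$(\alpha-1)(s_i^\alpha-s_k^\alpha)$ in the second. Both rates are positive,
which contradicts the optimality of $t$.

(ii) The allocations of the remaining instance are exactly the ways to complete
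the removed rows of $t$ to an allocation, and $E$ is a sum over the rows.
\end{proof}

\section{Optimality of the Combinatorial Algorithm}

BAL repeatedly solves the \emph{Work Assignment Problem}, which asks whether
all jobs can be run at a common speed $v>0$. We call an allocation with
$T_i=w_i/v$ for all $i$ a \emph{$v$-allocation}, and we call $v$
\emph{feasible} if one exists.

Feasibility is tested in Horn's network~\cite{H74}, which we denote by $G_v$.
It has a source $\sigma$, a sink $\tau$, job nodes $x_i$ and interval nodes
$y_j$. Its edges are $(\sigma,x_i)$ of capacity $w_i/v$, $(x_i,y_j)$ of
capacity $|I_j|$ for $i\in A(j)$, and $(y_j,\tau)$ of capacity $m_j|I_j|$. If
we read $t_{i,j}$ as the flow on $(x_i,y_j)$, the flows of $G_v$ are the
allocations with $T_i\le w_i/v$ for all $i$. Hence $v$ is feasible exactly when
a maximum flow saturates all the source edges.

A job $i$ has \emph{slack} in an allocation if, for some $j$ with $i\in A(j)$,
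both $t_{i,j}<|I_j|$ and $\sum_k t_{k,j}<m_j|I_j|$. In other words, neither
edge of the path $x_i,y_j,\tau$ is saturated. As in \cite{ABKL11}, the
\emph{critical speed} $s_{crit}$ is the least feasible speed, and a job is
\emph{critical} if it has slack in no $s_{crit}$-allocation.

\subsection{Flows and Cuts of the Work Assignment Problem}

The next lemma expresses everything that BAL computes in terms of the optimal
speeds.

\begin{lemma}\label{lem:flow}
Let $t$ be an optimal allocation, with speeds $s_i$. Let $s_{max}=\max_i s_i$
and $C=\{i:s_i=s_{max}\}$, and let $v>0$.
\begin{itemize}
\item[(i)] The speed $v$ is feasible if and only if $v\ge s_{max}$. Thus
$s_{crit}=s_{max}$.
\item[(ii)] The set of critical jobs is $C$.
\item[(iii)] In every minimum cut of $G_v$, the node $x_i$ is on the source
side if $s_i>v$, and on the sink side if $s_i<v$.
\end{itemize}
\end{lemma}

\begin{proof}
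Speed up to $v$ the jobs that are slower than $v$. That is, define
\[
t^v_{i,j}=\min\{1,\,s_i/v\}\cdot t_{i,j}.
\]
Job $i$ now receives $w_i/\max\{s_i,v\}$. So $t^v$ is a flow of $G_v$, and it
leaves $(\sigma,x_i)$ unsaturated exactly when $s_i>v$. This flow is maximum:
the jobs with $s_i>v$ together receive as much as any allocation can give them,
by Lemma~\ref{lem:tight}(i), and every other job saturates its source edge.
Moreover, a job with $s_i<v$ has slack in $t^v$, because its positive entries
have strictly decreased and no entry of the matrix has increased.

(i) The maximum flow $t^v$ saturates all source edges if and only if
$v\ge s_{max}$.

(ii) The jobs outside $C$ have slack in the $s_{max}$-allocation $t^{s_{max}}$,
so they are not critical. Every $s_{max}$-allocation gives $C$ the same total
time as $t$ does. If a job of $C$ had slack in one of them, this total could be
increased. That is impossible, since $C$ is tight in $t$ by
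Lemma~\ref{lem:tight}(i), applied with a threshold just below $s_{max}$.

(iii) An edge that $t^v$ leaves unsaturated cannot lead from the source side to
the sink side. Apply this to the edge $(\sigma,x_i)$ if $s_i>v$, and to the two
edges of the path $x_i,y_j,\tau$ given by the slack of $i$ if $s_i<v$.
\end{proof}

\subsection{The BAL Algorithm}

We now recall the algorithm of Angel et al. In each iteration, it gives the
critical speed to the critical jobs and removes them, together with the
processors that they occupy.

\begin{algorithm}[h!]
\caption{BAL \cite{ABKL11}}
\begin{algorithmic}[1]
\STATE $s_{UB}\gets\max_j \sum_{i\in A(j)}w_i/|I_j|$
\WHILE{$\J\neq\emptyset$}
\STATE $s_{LB}\gets\max_{i\in\J}den_i$
\STATE Locate $s_{crit}$ in $[s_{LB},s_{UB}]$ by binary search, testing each
value $v$ with a maximum flow of $G_v$.
\STATE Compute the set $\J_{crit}$ of critical jobs and give them the speed
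$s_{crit}$.
\STATE Remove $\J_{crit}$ from the instance and set $s_{UB}\gets s_{crit}$.
\ENDWHILE
\STATE Schedule the original instance with the chosen speeds.
\end{algorithmic}
\end{algorithm}

Line~5 is carried out by taking the jobs on the source side of a minimum cut of
$G_{s_{crit}-\epsilon}$. Line~7 takes one maximum flow, with the chosen
processing times as source capacities, followed by McNaughton's rule. In this
section we keep the two conventions of \cite{ABKL11}: the binary search returns
$s_{crit}$ itself, and $\epsilon>0$ is so small that $s_{crit}-\epsilon$
exceeds the next critical speed (taken to be $0$ in the last iteration).
Section~5 dispenses with both.

\begin{theorem}\label{thm:main}
The schedule returned by BAL is feasible and has minimum energy.
\end{theorem}

\begin{proof}
Fix an optimal allocation $t$ of the input, with speeds $s_i$. We show by
induction that, at the start of each iteration, the rows of $t$ of the
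remaining jobs form an optimal allocation of the current instance. This is true
initially.

Consider an iteration. Let $s_{max}$ be the largest $s_i$ of a remaining job,
and let $C$ be the set of remaining jobs that attain it. By
Lemma~\ref{lem:flow}(i) and (ii), the critical speed is $s_{max}$ and the set of
critical jobs is $C$. By Lemma~\ref{lem:tight}, $C$ is tight and its removal
preserves the induction hypothesis. In particular, the next critical speed is
the largest $s_i$ left after this removal. So $s_{crit}-\epsilon$ strictly
separates the speed of $C$ from the other remaining speeds, and the cut in
line~5 does return $C$, by Lemma~\ref{lem:flow}(iii).

The search range contains $s_{max}$. We have $s_{max}\ge s_{LB}$ because
$s_i\ge den_i$. The first value of $s_{UB}$ is feasible, since at this speed a
single processor can run each job within the first interval of its span. Every
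later value of $s_{UB}$ is the speed of the faster jobs that were just removed.

Thus BAL gives each job $i$ the speed $s_i$. The allocation $t$ shows that
line~7 succeeds, and every schedule with these speeds has the minimum energy
$E(t)$.
\end{proof}

The running time follows at once. Let $f(n)$ be the time of a maximum flow
computation in $G_v$, which has $O(n)$ nodes, and let $P$ be the ratio of the
speed range to the accuracy of the search. Since $C$ is never empty, there are
at most $n$ iterations. Each computes $O(\log P)$ maximum flows and one minimum
cut, so BAL takes $O(nf(n)\log P)$ time.

\medskip\noindent
{\bf Relation with the earlier proofs.}
Lemma~\ref{lem:tight}(i) is known. It restates the necessity half of
\cite[Lemma~1]{ABKL11}, and the same processor counts appear in \cite{AAG11}.
The plan of following an algorithm along a fixed optimal schedule is also that
of \cite{AAG11}. Lemma~\ref{lem:flow}(iii) is a case of the level set property
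recalled in the introduction, and $t^v$ is the analogue of the truncated base
that certifies a minimizer of a submodular function (see \cite{B10}).

What we add is that this one explicit flow yields the whole analysis of BAL.
The proof in \cite{ABKL11} uses a convex program with six families of
multipliers, a five-part characterization of optimality with a separate proof
of sufficiency, a claim on residual graphs, and three lemmas on critical jobs
(Lemmas~3--5 of the arXiv version). Here the multipliers give way to one
exchange. Sufficiency is not needed, since BAL reproduces speeds that are
already known to be optimal. The existence of a critical job needs no argument,
since some job is fastest, and the cuts are determined by paths of at most two
edges. The reductions of \cite{BLL15,SSS17} concern other algorithms, and they
leave the optimization to results on convex cost flows and on polymatroids. We
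need only the trivial upper bound $m_j(S)|I_j|$. We never use that these bounds
are submodular, or that they characterize the feasible processing times.

\section{Binary Search with Finite Accuracy}

A binary search that is stopped after $O(\log P)$ steps only approximates the
critical speed, and the next critical speed is not known in advance. The same
flow $t^v$ shows that neither fact is an obstacle. Fix any accuracy $\epsilon$
with $0<\epsilon<\min_i den_i$. Stop each search as soon as its interval is
shorter than $\epsilon$, and use the upper end $u$ of that interval in place of
$s_{crit}$. Thus the algorithm takes the set $X$ of jobs on the source side of
a minimum cut of $G_{u-\epsilon}$, gives them the speed $u$ and removes them.

\begin{theorem}
Let $s_i$ be the speeds of an optimal allocation. This version of BAL makes at
most $n$ iterations and returns a feasible schedule in which the speed of each
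job $i$ lies in $[s_i,s_i+\epsilon]$. Suppose moreover that the works, release
dates and deadlines are integers, and that $\epsilon<(mD)^{-2}$, where
$D=\max_i d_i-\min_i r_i$. Then the schedule is exactly optimal if each set $X$
is given, instead of $u$, the speed
\begin{equation}\label{eq:speed}
\frac{\sum_{i\in X}w_i}{\sum_j m_j(X)|I_j|},
\end{equation}
evaluated in the instance from which $X$ is removed.
\end{theorem}

\begin{proof}
We keep the induction hypothesis of Theorem~\ref{thm:main}. In an iteration,
put $v=u-\epsilon$, so that $0<v<s_{max}\le u$. By Lemma~\ref{lem:flow}(iii),
$X$ is not empty and $v\le s_i\le u$ for all $i\in X$. In particular, the
maximum flow $t^v$ agrees with $t$ on the rows of $X$.

If $y_j$ is on the sink side of the cut, then every job of $X\cap A(j)$
saturates its edge to $y_j$. If $y_j$ is on the source side, then $(y_j,\tau)$
is saturated and all of its flow comes from $X$. In both cases $X$ receives
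$m_j(X)|I_j|$ in $I_j$. So $X$ is tight, and Lemma~\ref{lem:tight}(ii) preserves
the induction hypothesis. Every job therefore gets a speed in
$[s_i,s_i+\epsilon]$, and scaling down the rows of $t$ shows that line~7
succeeds.

If the jobs of a tight set have a common speed, this speed is the quotient
\eqref{eq:speed} for that set. This applies to the sets $C$ in the proof of
Theorem~\ref{thm:main}. So, for integer data, every $s_i$ is a fraction with
denominator at most $mD$, and distinct speeds differ by at least
$(mD)^{-2}>\epsilon$. Hence the jobs of $X$ have a common speed in $t$, and it
equals \eqref{eq:speed}.
\end{proof}

\section{Conclusion}

We proved the optimality of BAL by turning one optimal schedule into a maximum
flow of every network that the algorithm examines. The same flow shows that the
errors of the binary search do not accumulate from one iteration to the next.
Once the problem is stated in terms of allocations, the power function enters
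the argument only through the fact that extra time always saves energy, and
saves more for a faster job.

\end{document}
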